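\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\con}{\mathfrak c}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ba}{{\rm Ba}}
\newcommand{\co}{{\rm co}}
\newcommand{\lin}{{\rm span}}
\newcommand{\clop}{{\rm Clop}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[Sequential closures of measures and Baire measurability]{Sequential closures of finitely supported measures and Baire measurability in $C(K)$}
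\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a countable successor ordinal or $\omega_1$. We construct, in ZFC, a separable compact space on which the finitely supported probabilities yield all Radon probabilities after exactly $\alpha$ iterations of $w^*$-sequential limits. No other nonzero ordinal can occur. We also construct, in ZFC, an infinite compact space $K$ such that $C(K)$ is a Grothendieck space and its weak and pointwise topologies have the same Baire $\sigma$-algebra. The five problems posed by Avil\'es, Plebanek and Rodr\'{\i}guez on this subject are answered.
\end{abstract}

\maketitle

\section{Introduction}

Compact spaces are assumed to be Hausdorff. For a compact space $K$ we identify the dual of the real Banach space $C(K)$ with the space $M(K)$ of signed Radon measures, and convergence of measures always refers to the weak$^*$ topology unless we say otherwise. The non-negative measures and the probabilities form the sets $M^+(K)$ and $P(K)$. For $I\sub K$ put $\Delta_I:=\{\delta_p:p\in I\}$, so that $\co\Delta_K$ consists of the finitely supported probabilities and $\lin\Delta_K$ of all finitely supported measures. Given $A\sub M(K)$, we put $Seq^0(A):=A$, we write $Seq^{\alpha+1}(A)$ for the set of limits of convergent sequences from $Seq^\alpha(A)$, and we take unions at limit ordinals. The process stops no later than at $\omega_1$, and its outcome is the sequential closure $Seq(A)$.

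By a theorem of Niederreiter \cite{nie}, the members of $Seq^1(\co\Delta_K)$ are the probabilities having a uniformly distributed sequence. These exhaust $P(K)$ for many spaces, among them the metrizable ones and the cube $2^\con$, see \cite{mer} and \cite[491Q]{fre}. When
\begin{equation}\label{eq:full}
 Seq(\co\Delta_K)=P(K),
\end{equation}
let us call the least $\alpha$ with $Seq^\alpha(\co\Delta_K)=P(K)$ the \emph{order} of $K$. Finite spaces are the only ones of order $0$.

Assuming the Continuum Hypothesis, Avil\'es, Plebanek and Rodr\'{\i}guez \cite[Theorem 2.7]{APR} found a space which satisfies \eqref{eq:full} and has order greater than $1$. They showed that its order is $2$ or $3$. Borodulin-Nadzieja and Selim \cite{BS} proved in ZFC that the sets $Seq^\alpha(\co\Delta_K)$ may keep growing up to any countable level, and even up to $\omega_1$. Their spaces, however, contain clopen copies of $\beta\omega$ and therefore fail \eqref{eq:full}. We know of no earlier ZFC example of order greater than $1$, and of no example of order greater than $3$ under any axiom.

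In Section~\ref{sec:order} we determine all possible orders, using no additional axioms. \emph{If $\alpha$ is a countable successor ordinal or $\alpha=\omega_1$, then there is a separable $0$-dimensional compact space $K$ such that}
$$
 Seq^\beta(\co\Delta_K)\neq Seq^\alpha(\co\Delta_K)=P(K)\quad\mbox{for every }\beta<\alpha
$$
(Theorem~\ref{th:main}). The order does not drop if signed finitely supported measures are allowed. Countable limit ordinals, on the other hand, are never orders (Corollary~\ref{cor:limit}). In \cite{APR} the measures on $K$ are kept under control by a transfinite induction which makes many closed sets metrizable. We go the opposite way: our spaces are assembled from closed subsets of $2^\con$ whose measures can be pushed, step by step, to retracts of that cube.

Condition \eqref{eq:full} is related to measurability in $C(K)$. Write $C_p(K)$ and $C_w(K)$ for this space with the pointwise and with the weak topology. Edgar \cite{edg} showed that the Baire $\sigma$-algebras of these two spaces are generated by $\Delta_K$ and by $P(K)$, respectively. Consequently \eqref{eq:full} implies
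\begin{equation}\label{eq:baire}
 \Ba(C_p(K))=\Ba(C_w(K)).
\end{equation}
It was proved in \cite{APR} that \eqref{eq:baire} fails for $\beta\omega$ and $\beta\omega\sm\omega$. The authors asked whether \eqref{eq:baire} implies \eqref{eq:full}, and whether \eqref{eq:baire} fails for every infinite $K$ such that $C(K)$ is a Grothendieck space. Section~\ref{sec:gro} gives a ZFC counterexample to both statements (Theorem~\ref{th:gro}). In the last section we go through the problems of \cite{APR} and add two questions.

\subsection*{Terminology}

We write $\con$ for the cardinality of the continuum, $\lambda$ for the usual product probability on $2^\omega$, and $\clop(K)$ for the algebra of clopen subsets of $K$. The measure with density $g$ with respect to $\mu$ is $g\mu$, and the image of $\mu$ under a continuous map $h$ is $h[\mu]$. If $h:K\to L$ is a continuous surjection of compact spaces, then each member of $M^+(L)$ is the image of a member of $M^+(K)$. Measures on a closed subset of $K$ are regarded as measures on $K$. Results of \cite{APR} are numbered as in the arXiv version. Both of our constructions rely on the following theorem.

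\begin{lem}[{\cite[491Q]{fre}}]\label{lem:fremlin}
Every Radon probability on $2^\con$ is the limit of a sequence of finitely supported probabilities.
\end{lem}

\section{Compact spaces $K$ such that $Seq^\beta(\co\Delta_K)\neq Seq^\alpha(\co\Delta_K)=P(K)$}\label{sec:order}

We begin with some general properties of the hierarchy. It is convenient to drop the normalization and work with
$$
 S^\alpha(K):=Seq^\alpha\big(M^+(K)\cap\lin\Delta_K\big).
$$

\begin{lem}\label{lem:basic}
Let $K$ be a compact space and let $\alpha\le\omega_1$.
\begin{itemize}
\item[(i)] $S^\alpha(K)$ is a convex cone, stable under multiplication by non-negative continuous functions. Moreover, $S^\alpha(K)\cap P(K)=Seq^\alpha(\co\Delta_K)$ and $S^\alpha(K)-S^\alpha(K)\sub Seq^\alpha(\lin\Delta_K)$.
\item[(ii)] A continuous map from $K$ to a compact space $L$ carries $S^\alpha(K)$ into $S^\alpha(L)$ and $Seq^\alpha(\lin\Delta_K)$ into $Seq^\alpha(\lin\Delta_L)$.
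\item[(iii)] Every member of $Seq^\alpha(\lin\Delta_K)$ lies in $Seq^\alpha(\lin\Delta_J)$ for some countable set $J\sub K$.
\item[(iv)] Let $\alpha$ be a successor or $\omega_1$. If $\mu_k\in S^\alpha(K)$ and $\sum_k\|\mu_k\|<\infty$, then $\sum_k\mu_k\in S^\alpha(K)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i)--(iii) follow by induction on $\alpha$. For the equality in (i), note that a sequence of non-negative measures converging to a probability has norms tending to $1$, so it can be normalized.

In (iv) the case of $\omega_1$ reduces to that of a successor, say $\alpha=\beta+1$. Take $\mu_{k,n}\in S^\beta(K)$ with $\lim_n\mu_{k,n}=\mu_k$. Since $\|\mu_{k,n}\|=\mu_{k,n}(K)$ tends to $\|\mu_k\|$, we may assume that $\|\mu_{k,n}\|\le\|\mu_k\|+2^{-k}$ for all $k,n$. Then the measures $\sum_{k\le n}\mu_{k,n}\in S^\beta(K)$ converge to $\sum_k\mu_k$.
\end{proof}

The next result appears in \cite[Lemma 2.2]{APR} with $\alpha+1$ in place of $\alpha$ in the conclusion. The case $\alpha=1$ is known, cf.\ \cite[\S491]{fre}, and the same kind of diagonal argument works at every level.

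\begin{prop}\label{prop:ac}
Let $\mu\in S^\alpha(K)$ and let $\nu\in M(K)$ be absolutely continuous with respect to $\mu$. Then $\nu\in Seq^\alpha(\lin\Delta_K)$. If $\nu$ is non-negative, then $\nu\in S^\alpha(K)$.
\end{prop}

\begin{proof}
By the Jordan decomposition and Lemma~\ref{lem:basic}(i) we may assume that $\nu=g\mu$ with $g\ge0$. The case $\alpha=0$ is clear and the limit case follows from the earlier ones, so let $\alpha=\beta+1$. Take $\mu_n\in S^\beta(K)$ converging to $\mu$, and non-negative $g_j\in C(K)$ with $\int|g-g_j|\dd\mu<2^{-j}$. For $i\le j$ we have
$$
 \lim_n\int|g_j-g_i|\dd\mu_n=\int|g_j-g_i|\dd\mu<2^{1-i}.
$$
After replacing $\{\mu_n\}_{n\in\omega}$ by a subsequence we thus have $\int|g_n-g_i|\dd\mu_n<2^{1-i}$ whenever $i\le n$. For $f\in C(K)$ with $\|f\|\le1$ and $i\le n$ this gives
$$
 \Big|\int fg_n\dd\mu_n-\int f\dd\nu\Big|\le 2^{1-i}+\Big|\int fg_i\dd\mu_n-\int fg_i\dd\mu\Big|+2^{-i}.
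$$
Letting first $n\to\infty$ and then $i\to\infty$, we see that the measures $g_n\mu_n\in S^\beta(K)$ converge to $\nu$.
\end{proof}

\begin{cor}\label{cor:limit}
The order of a compact space is never a countable limit ordinal.
\end{cor}

\begin{proof}
Suppose that the order of $K$ is the supremum of a strictly increasing sequence $\{\beta_n\}_{n\in\omega}$, and pick $\mu_n\in P(K)\sm S^{\beta_n}(K)$. The probability $\sum_n2^{-n-1}\mu_n$ lies in $S^{\beta_m}(K)$ for some $m$. By Proposition~\ref{prop:ac} so does $\mu_m$, a contradiction.
\end{proof}

We now prepare the construction. Fix $\xi<\omega_1$. For $t\in\omega^{<\omega}$ and $k\in\omega$, let $tk$ be the sequence $t$ followed by $k$. Choose a tree $T\sub\omega^{<\omega}$ and an ordinal-valued function $r$ on $T$ such that:
\begin{itemize}
\item $r(\emptyset)=\xi$;
\item if $r(t)=0$, then $t$ is a \emph{leaf}, that is, it has no successors in $T$;
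\item if $r(t)>0$, then $tk\in T$ for all $k$, the sequence $\{r(tk)\}_{k\in\omega}$ is non-decreasing, and $\sup_k\,(r(tk)+1)=r(t)$.
\end{itemize}
Thus $r(tk)<r(t)$ for all $k$, while for each $\beta<r(t)$ we have $r(tk)\ge\beta$ for all large $k$. Let $T_t:=\{s\in T:t\sub s\}$, and give $T$ the topology generated by the sets $T_t$ and their complements. Leaves are isolated. If $t$ is not a leaf, then the sets $T_t\sm\bigcup_{j<k}T_{tj}$, $k\in\omega$, form a base at $t$. Induction on $r(t)$ shows that each $T_t$ is compact, so $T$ is a countable compact metrizable space. Put
$$
 Z:=T\times2^\omega,\qquad Z_t:=T_t\times2^\omega,
$$
and let $F_{|t}:=\{x\in2^\omega:(t,x)\in F\}$ for $F\sub Z$ and $t\in T$.

\begin{definition}
A closed set $F\sub Z$ is \emph{adapted} if
\begin{itemize}
\item[(i)] $F_{|t}$ is clopen whenever $t$ is a leaf;
\item[(ii)] $F_{|t}\sub F_{|tk}$ for all but finitely many $k$, whenever $t$ is not a leaf.
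\end{itemize}
The family of adapted sets is denoted by $\FF$. For a closed set $H\sub2^\omega$ and $t\in T$ we put
$$
 \FF_t(H):=\{F\in\FF:\ F\sub Z_t\mbox{ and }H\sub F_{|t}\}.
$$
\end{definition}

Note that $|\FF|\le\con$, that $\FF$ and $\FF_t(H)$ are closed under finite intersections, and that $T_t\times C\in\FF$ for all $t\in T$ and $C\in\clop(2^\omega)$.

\begin{lem}\label{lem:glue}
Let $H\sub2^\omega$ be closed and suppose that $t\in T$ is not a leaf.
\begin{itemize}
\item[(i)] If $F\in\FF_t(H)$, then $F\cap Z_{tk}\in\FF_{tk}(H)$ for all but finitely many $k$.
\item[(ii)] If $F_k\in\FF_{tk}(H)$ for all $k\ge k_0$, then some $F\in\FF_t(H)$ is contained in $(\{t\}\times H)\cup\bigcup_{k\ge k_0}F_k$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate from the definition. For (ii), write $H$ as the intersection of a decreasing sequence of clopen sets $H_k$ and put
$$
 F:=(\{t\}\times H)\cup\bigcup_{k\ge k_0}\big(F_k\cap(T\times H_k)\big).
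$$
Each $F\cap Z_{tk}$ is adapted, and $F_{|t}=H\sub F_{|tk}$ for $k\ge k_0$. It remains to see that $F$ is closed, and only points $(t,x)$ with $x\notin H$ have to be considered. If $x\notin H_k$, then $(T_t\sm\bigcup_{j<k}T_{tj})\times(2^\omega\sm H_k)$ is a neighbourhood of $(t,x)$ disjoint from $F$.
\end{proof}

We can now prove the main theorem. The use of free coordinates constrained by subsets of a metrizable space is in the spirit of Bell \cite{bell}. The induction along a well-founded tree in step IV is related to the one in \cite[Section 2]{BS}.

\begin{theo}\label{th:main}
Let $\alpha$ be a countable successor ordinal or $\omega_1$. There is a separable $0$-dimensional compact space $K$ such that
$$
 Seq^\alpha(\co\Delta_K)=P(K)\quad\mbox{and}\quad P(K)\not\sub Seq^\beta(\lin\Delta_K)\ \mbox{ for every }\beta<\alpha.
$$
\end{theo}

\begin{proof}
In steps I--V we assume that $\alpha=\xi+1$ and use the objects attached to $\xi$ above.

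\smallskip
{\sc I. The space.} Let
$$
 K:=\{(z,y)\in Z\times2^\FF:\ \mbox{for every }F\in\FF,\mbox{ if }y_F=1\mbox{ then }z\in F\}.
$$
Since the members of $\FF$ are closed, $K$ is a $0$-dimensional compact space. Let $\pi:K\to Z$ be the projection. For $F\in\FF$, the set $\widehat F:=\{(z,y)\in K:y_F=1\}$ is clopen in $K$ and contained in $\pi^{-1}(F)$. The closed sets $K_t:=\pi^{-1}(\{t\}\times2^\omega)$, $t\in T$, form a countable partition of $K$.

\smallskip
{\sc II. Claim.} \emph{The space $K$ is separable and $Seq^{\xi+1}(\co\Delta_K)=P(K)$.}

We show by induction on $r(t)$ that $M^+(K_t)\sub S^{r(t)+1}(K)$. If $t$ is a leaf, then all the sets $F_{|t}$ are clopen. Hence
$$
 (x,y)\mapsto\big(t,x,(y_F\cdot1_{F_{|t}}(x))_{F\in\FF}\big)
$$
maps $2^\omega\times2^\FF$ continuously onto $K_t$. So $K_t$ is a continuous image of $2^\con$, and Lemmas~\ref{lem:fremlin} and~\ref{lem:basic}(ii) give $M^+(K_t)\sub S^1(K)$.

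If $t$ is not a leaf, define continuous maps $h_k:K_t\to K_{tk}$ by $h_k(t,x,y):=(tk,x,y')$, where
$$
 y'_F:=\begin{cases} y_F&\mbox{if }F_{|t}\sub F_{|tk},\\ 0&\mbox{otherwise.}\end{cases}
$$
We have $tk\to t$, and for each $F\in\FF$ the first case applies for all large $k$. Thus $h_k(p)\to p$ for every $p\in K_t$. By dominated convergence, $h_k[\nu]\to\nu$ for every $\nu\in M^+(K_t)$. The inductive hypothesis gives $h_k[\nu]\in S^{r(tk)+1}(K)\sub S^{r(t)}(K)$, and so $\nu\in S^{r(t)+1}(K)$.

Every $\nu\in P(K)$ is the sum of its restrictions to the sets $K_t$, so $\nu\in Seq^{\xi+1}(\co\Delta_K)$ by parts (iv) and (i) of Lemma~\ref{lem:basic}. Finally, the maps $h_k$ show, again by induction on $r(t)$, that the union of the sets $K_s$ over all leaves $s$ is dense in $K$. Each of these countably many sets is separable, because $2^\con$ is.

\smallskip
{\sc III. A family of seminorms.} For $A\sub Z$ and $\theta\in M(K)$ define
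$$
 q_A(\theta):=\sup\big\{|\theta(\widehat F\cap\pi^{-1}(C))|:\ F\in\FF,\ C\in\clop(Z),\ F\cap C\sub A\big\}.
$$
These seminorms have the following properties:
\begin{itemize}
\item[(a)] $q_A(\theta)$ increases with $A$, and $q_A(\theta)\le|\theta|(\pi^{-1}(A))$ if $A$ is Borel;
\item[(b)] $q_A(\theta)\le q_{A\cap B}(\theta)+q_{A\sm B}(\theta)$ for every $B\in\clop(Z)$;
\item[(c)] if $\theta_n\to\theta$, then $q_A(\theta)\le\liminf_nq_A(\theta_n)$.
\end{itemize}
Indeed, (a) holds because $\widehat F\cap\pi^{-1}(C)\sub\pi^{-1}(F\cap C)$. For (b), split $C$ into $C\cap B$ and $C\sm B$. For (c), note that $q_A$ is a supremum of $w^*$-continuous functions.

\smallskip
{\sc IV. Claim.} \emph{Let $H\sub2^\omega$ be closed and let $I:=K\sm\pi^{-1}(T\times H)$. If $\theta\in Seq^\beta(\lin\Delta_I)$ and $t\in T$ satisfies $r(t)\ge\beta$, then}
$$
 \inf\{q_F(\theta):F\in\FF_t(H)\}=0.
$$

We use induction on $\beta$. If $\beta=0$, then $\theta$ is supported by a finite subset of $I$, so there is a clopen set $C\supseteq H$ with $|\theta|(\pi^{-1}(T\times C))=0$. By (a), the set $F=T_t\times C$ will do. Limit steps are trivial.

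Assume the claim for $\beta$. Let $\theta$ be the limit of a sequence $\{\theta_n\}_{n\in\omega}$ from $Seq^\beta(\lin\Delta_I)$, let $r(t)\ge\beta+1$, and fix $\eps>0$. The sequence is norm bounded by the uniform boundedness principle. Passing to a subsequence, we may assume that
$$
 a_k:=\lim_n|\theta_n|(\pi^{-1}(Z_{tk}))
$$
exists for every $k$. The sets $Z_{tk}$ are pairwise disjoint, so $\sum_ka_k<\infty$. Choose $k_0$ such that $\sum_{k\ge k_0}a_k<\eps$ and $r(tk)\ge\beta$ for all $k\ge k_0$. Consider the clopen sets $B_l:=\bigcup_{k_0\le k<k_0+l}Z_{tk}$. For each fixed $l$ we have $|\theta_n|(\pi^{-1}(B_l))<\eps$ for all large $n$. So, after passing to a further subsequence,
\begin{equation}\label{eq:head}
 |\theta_n|(\pi^{-1}(B_n))<\eps\quad\mbox{for every }n\in\omega.
\end{equation}

Next, for each $n$ we find a set $A_n\sub Z$ containing $\{t\}\times H$ such that
\begin{equation}\label{eq:An}
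 q_{A_n}(\theta_n)<\eps\quad\mbox{and}\quad A_n\cap Z_{tk}\in\FF_{tk}(H)\ \mbox{ for \emph{every} }k\ge k_0.
\end{equation}
The inductive hypothesis at $t$ gives $E\in\FF_t(H)$ with $q_E(\theta_n)<\eps/2$. By Lemma~\ref{lem:glue}(i) there is $l$ such that $E\cap Z_{tk}\in\FF_{tk}(H)$ for $k\ge k_0+l$. The inductive hypothesis at the nodes $tk$, for $k_0\le k<k_0+l$, gives sets $E_k\in\FF_{tk}(H)$ with $\sum_kq_{E_k}(\theta_n)<\eps/2$. By (a) and (b), the set
$$
 A_n:=(E\sm B_l)\cup\bigcup_{k_0\le k<k_0+l}E_k
$$
is as required.

For $k\ge k_0$ put $F_k:=Z_{tk}\cap\bigcap_{n\le k}A_n\in\FF_{tk}(H)$, and let $F\in\FF_t(H)$ be given by Lemma~\ref{lem:glue}(ii). Fix $n$. We have $F_k\sub B_n$ if $k<k_0+n$, and $F_k\sub A_n$ otherwise. Also $\{t\}\times H\sub A_n$. Hence $F\sm B_n\sub A_n$, and (a), (b), \eqref{eq:head} and \eqref{eq:An} yield
$$
 q_F(\theta_n)\le|\theta_n|(\pi^{-1}(B_n))+q_{A_n}(\theta_n)<2\eps.
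$$
By (c), $q_F(\theta)\le2\eps$. This completes the induction.

\smallskip
{\sc V. Claim.} \emph{Some $\mu\in P(K)$ does not belong to $Seq^\xi(\lin\Delta_K)$.}

Define $e:2^\omega\to K$ by $e(x):=\big(\emptyset,x,(1_{F_{|\emptyset}}(x))_{F\in\FF}\big)$. Preimages of clopen sets under $e$ are Borel. So $C\mapsto\lambda(e^{-1}(C))$ is a finitely additive probability on $\clop(K)$, and it extends to a measure $\mu\in P(K)$. Note that $\mu(\widehat F)=\lambda(F_{|\emptyset})$ for every $F\in\FF$.

Suppose that $\mu\in Seq^\xi(\lin\Delta_K)$. By Lemma~\ref{lem:basic}(iii), $\mu\in Seq^\xi(\lin\Delta_J)$ for a countable set $J\sub K$. Take a closed set $H\sub2^\omega$ with $\lambda(H)>1/2$ which misses the projection of $J$ to $2^\omega$. Claim IV applies to $\mu$ and $t=\emptyset$. However, every $F\in\FF_\emptyset(H)$ satisfies
$$
 q_F(\mu)\ge\mu(\widehat F)=\lambda(F_{|\emptyset})\ge\lambda(H)>1/2.
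$$
This contradiction proves the claim, and with it the theorem for $\alpha=\xi+1$.

\smallskip
{\sc VI. The case $\alpha=\omega_1$.} For $\xi<\omega_1$ let $L_\xi$ be the space just constructed for $\xi+1$, and let $\mu_\xi\in P(L_\xi)$ be the measure from Claim V. Fix an almost disjoint family $\{N_\xi:\xi<\omega_1\}$ of infinite subsets of $\omega$. Choose maps $g_\xi:N_\xi\to L_\xi$ with dense range which take each of their values infinitely often. Let $Y$ be the disjoint union of $\omega$ and all the $L_\xi$. Its basic open sets are the singletons of $\omega$ and the sets
$$
 C\cup(g_\xi^{-1}(C)\sm a),\qquad\mbox{where }C\in\clop(L_\xi)\mbox{ and }a\sub\omega\mbox{ is finite}.
$$
Almost disjointness makes $Y$ Hausdorff, the basic sets are compact, and $\omega$ is dense. The one-point compactification $K$ of $Y$ is therefore separable and $0$-dimensional.

Every compact subset of $Y$ meets only finitely many $L_\xi$. By inner regularity, each $\nu\in P(K)$ is a countable sum of multiples of Dirac measures and of members of the sets $M^+(L_\xi)$. By Lemma~\ref{lem:basic}, $\nu\in Seq^{\omega_1}(\co\Delta_K)$. On the other hand, $L_\xi\cup N_\xi$ is clopen in $K$ and retracts onto $L_\xi$ by means of $g_\xi$. So $L_\xi$ is a retract of $K$, and Lemma~\ref{lem:basic}(ii) shows that $\mu_\xi\notin Seq^\xi(\lin\Delta_K)$.
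\end{proof}

\begin{remark}
Being separable, these spaces have weight at most $\con$. For $\alpha\ge2$ this bound cannot be lowered in ZFC. Indeed, Plebanek \cite{ple} proved it consistent that every Radon probability on a compact space of character less than $\con$ has a uniformly distributed sequence.
\end{remark}

\section{The case of Grothendieck spaces}\label{sec:gro}

The space $C(K)$ is a \emph{Grothendieck space} if $w^*$-convergent sequences in $M(K)$ converge weakly. Then $Seq(\lin\Delta_K)$ contains only purely atomic measures, since these form a norm closed, hence weakly closed, subspace of $M(K)$; cf.\ \cite[Proposition 4.6]{APR}. To obtain \eqref{eq:baire} for such a space we shall take limits along a Borel filter. These preserve measurability, but they are not restricted by the Grothendieck property.

Our filter comes from a variant of the classical pathological submeasures on finite sets \cite{HC,maz,top}. For other connections between ideals, submeasures and the Grothendieck property, see \cite{SZ}. Fix pairwise disjoint sets $\Sigma_k$, $k\in\omega$, with $|\Sigma_k|=(k+1)^22^{k+1}$. Let $X_k$ be the family of all $(k+1)$-element subsets of $\Sigma_k$, and put
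$$
 D:=\bigcup_kX_k,\qquad X:=\prod_kX_k.
$$
Thus $D$ is countable and $X$ is homeomorphic to $2^\omega$. For $G\sub D$, let $c_k(G)$ be the least cardinality of a set $E\sub\Sigma_k$ such that every $t\in X_k$ with $E\sub t$ belongs to $G$. Define
$$
 \GG:=\Big\{G\sub D:\ \lim_k\frac{c_k(G)}{k+1}=0\Big\},\qquad
 W(G):=\{x\in X:\ x_k\notin G\mbox{ for all }k\}.
$$

\begin{lem}\label{lem:filter}
The family $\GG$ is a proper filter containing the cofinite sets, and it is a Borel subset of $\PP(D)=2^D$. Moreover:
\begin{itemize}
\item[(i)] for every sequence $\{G_j\}_{j\in\omega}$ in $\GG$ there is $G\in\GG$ such that each $G\sm G_j$ is finite;
\item[(ii)] if $\sigma_n\in M^+(X)$, $\|\sigma_n\|\le1$ and $\eps>0$, then there is $G\in\GG$ such that $\sigma_n(X\sm W(G))<\eps$ for infinitely many $n$.
\end{itemize}
\end{lem}

\begin{proof}
The number $c_k(G)$ depends only on $G\cap X_k$, decreases as $G$ grows, and vanishes if $X_k\sub G$. Also $c_k(\emptyset)=k+2$ and $c_k(G\cap G')\le c_k(G)+c_k(G')$. The first sentence follows.

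For (i) we may assume that the $G_j$ decrease. Choose $k_0<k_1<\dots$ such that $c_k(G_j)\le2^{-j}(k+1)$ for $k\ge k_j$, and let $G$ agree with $G_j$ on $X_k$ whenever $k_j\le k<k_{j+1}$.

For (ii), let $\sigma_n^k$ be the marginal of $\sigma_n$ on the finite set $X_k$. Passing to a subsequence, we may assume that $\|\sigma_n^k-\sigma_k^k\|\le2^{-k}$ whenever $n\ge k$. Each $t\in X_k$ contains $k+1$ points of $\Sigma_k$. By averaging over $\Sigma_k$ we find $s_k\in\Sigma_k$ such that the set $Y_k:=\{t\in X_k:s_k\in t\}$ satisfies
$$
 \sum_{n\le k}\sigma_n^k(Y_k)\le\frac{(k+1)^2}{|\Sigma_k|}\le2^{-k}.
$$
Then $\sigma_n^k(Y_k)\le2^{1-k}$ for all $n$ and $k$. The set $G:=\bigcup_{k\ge m}Y_k$ belongs to $\GG$, because $c_k(G)\le1$ for $k\ge m$. It satisfies $\sigma_n(X\sm W(G))\le2^{2-m}$ for all $n$, so it suffices to take $m$ large.
\end{proof}

The space below is designed so that its part lying over each $W(G)$, $G\in\GG$, is an F-space. The passage from this to the Grothendieck property adapts the familiar arguments for algebras with separation properties, cf.\ \cite{hay,see}.

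\begin{theo}\label{th:gro}
There is a separable $0$-dimensional compact space $K$, carrying an atomless Radon probability, such that $C(K)$ is a Grothendieck space and
$$
 \Ba(C_p(K))=\Ba(C_w(K)).
$$
\end{theo}

\begin{proof}
We work inside $Q:=X\times2^\con$, which is homeomorphic to $2^\con$. A point $(x,y)\in Q$ has coordinates $x_k$ for $k\in\omega$ and $y_\xi$ for $\xi<\con$.

\smallskip
{\sc I. The space.} By a \emph{task} we mean a triple $(G,\{A^0_n\}_{n\in\omega},\{A^1_n\}_{n\in\omega})$, where $G\in\GG$, all the $A^i_n$ are clopen in $Q$, and $A^0_n\cap A^1_m=\emptyset$ for all $n,m$. There are $\con$ tasks, each involves countably many coordinates, and $\con$ has uncountable cofinality. Hence we can list all tasks, with repetitions, as $\{\tau_\xi:\xi<\con\}$ so that the clopen sets occurring in $\tau_\xi$ are determined by $x$ and $y|\xi$.

By recursion on $\xi<\con$ we define $G_\xi\in\GG$ and sets $U^0_\xi,U^1_\xi\sub Q$. Let $\tau_\xi=(G,\{A^0_n\}_{n\in\omega},\{A^1_n\}_{n\in\omega})$. Choose finite sets $J_n\sub\xi$ such that $A^0_n$ and $A^1_n$ are determined by $x$ and $y|J_n$. By Lemma~\ref{lem:filter}(i) there is $G_\xi\in\GG$ such that $G_\xi\sub G$ and $G_\xi\sm G_\eta$ is finite for every $\eta\in\bigcup_nJ_n$. Take integers $b_n\ge n$ so large that
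\begin{itemize}
\item $A^0_n$ and $A^1_n$ are determined by $x_0,\dots,x_{b_n}$ and $y|J_n$;
\item $G_\xi\cap X_k\sub G_\eta$ whenever $k>b_n$ and $\eta\in J_n$.
\end{itemize}
For $i=0,1$ put
$$
 V^i_n:=\{(x,y)\in A^i_n:\ x_j\notin G_\xi\mbox{ for all }j\le b_n\},\qquad U^i_\xi:=\bigcup_nV^i_n.
$$
Then:
\begin{itemize}
\item[(a)] $U^0_\xi$ and $U^1_\xi$ are disjoint open sets determined by $x$ and $y|\xi$.
\item[(b)] $A^i_n\cap(W(G)\times2^\con)\sub U^i_\xi$ for all $n$ and $i$.
\item[(c)] If $t\in G_\xi\cap X_k$ and $i\in\{0,1\}$, then there is a clopen set $C^i\sub U^i_\xi$ which contains every $(x,y)\in U^i_\xi$ with $x_k=t$. This set is determined by the coordinates $x_j$ with $j<k$ and by finitely many coordinates $y_\eta$ with $\eta<\xi$ and $t\in G_\eta$.
\end{itemize}
Here (a) is clear and (b) follows from $G_\xi\sub G$. For (c), let $C^i$ be the union of the finitely many $V^i_n$ with $b_n<k$. By the choice of the $b_n$, it is determined by coordinates of the required kind. If $b_n\ge k$, then no point of $V^i_n$ has $x_k=t$, because $t\in G_\xi$.

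Our space is
$$
 K:=\{(x,y)\in Q:\ \mbox{for all }\xi<\con\mbox{ and }i\in\{0,1\},\mbox{ if }(x,y)\in U^i_\xi\mbox{ then }y_\xi=i\}.
$$
It is closed in $Q$, since the sets $U^i_\xi$ are open.

\smallskip
{\sc II. Maps from $Q$ to $K$.} For $t\in X_k$ define $\psi_t(x,y):=(x',y')$ as follows. Put $x'_k:=t$ and $x'_j:=x_j$ for $j\neq k$. Then define, by recursion on $\xi$,
$$
 y'_\xi:=\begin{cases} i&\mbox{if }(x',y')\in U^i_\xi,\\ y_\xi&\mbox{if }(x',y')\notin U^0_\xi\cup U^1_\xi.\end{cases}
$$
This makes sense by (a), and $\psi_t$ maps $Q$ into $K$. We do not claim that $\psi_t$ is continuous. Taking $t\in X_0$, we see that $K$ projects onto the Cantor set $\prod_{j\ge1}X_j$. Hence $K$ carries an atomless Radon probability.

\smallskip
{\sc III. Claim.} \emph{Let $g\in C(Q)$ depend on finitely many coordinates. Then there is $G\in\GG$ such that, for every $t\in G$, the function $g\circ\psi_t$ is continuous on $Q$ and agrees with $g$ on $K$.}

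Fix $t\in X_k$. We show, by induction on those $\xi$ for which $t\in G_\xi$, that $y'_\xi$ is a continuous function of $(x,y)\in Q$ and that $y'_\xi=y_\xi$ if $(x,y)\in K$. Let $C^0,C^1$ be as in (c). Since $x'_k=t$, we have
$$
 \psi_t^{-1}(U^i_\xi)=\psi_t^{-1}(C^i).
$$
By the inductive hypothesis, the coordinates of $\psi_t(x,y)$ which determine $C^i$ are continuous functions of $(x,y)$. So the two disjoint sets $\psi_t^{-1}(U^i_\xi)$ are clopen, and $y'_\xi$ is continuous. Now let $(x,y)\in K$. If $(x',y')\notin U^0_\xi\cup U^1_\xi$, then $y'_\xi=y_\xi$ by definition. If $(x',y')\in U^i_\xi$, then $(x',y')\in C^i$. By the inductive hypothesis, $(x,y)$ and $(x',y')$ agree on the coordinates which determine $C^i$. Therefore $(x,y)\in C^i\sub U^i_\xi$, and so $y_\xi=i=y'_\xi$.

If $g$ depends only on the $x_j$ with $j<m$ and on the $y_\xi$ with $\xi$ in a finite set $J$, then $G:=\big(D\sm\bigcup_{j<m}X_j\big)\cap\bigcap_{\xi\in J}G_\xi$ is as required.

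It follows in particular that $K$ is separable. Indeed, let $E$ be a countable dense subset of $Q$. If $A\in\clop(Q)$ meets $K$, then the claim for $g=1_A$ gives $t$ such that $\psi_t^{-1}(A)$ is open and nonempty. So $A$ meets the countable set $\bigcup_{t\in D}\psi_t(E)\sub K$.

\smallskip
{\sc IV. Claim.} \emph{Every $\nu\in P(K)$ is $\Ba(C_p(K))$-measurable, and so \eqref{eq:baire} holds.}

By Lemma~\ref{lem:fremlin} there are $\theta_n\in\co\Delta_Q$ converging to $\nu$ in $M(Q)$. For $t\in D$ and $f\in C(K)$ let
$$
 \Phi_t(f):=\limsup_n\int_Qf\circ\psi_t\dd\theta_n.
$$
Each of these integrals is a finite convex combination of values of $f$ at points of $K$ which do not depend on $f$. Thus $\Phi_t$ is $\Ba(C_p(K))$-measurable and $1$-Lipschitz for the supremum norm. If $g$ and $G$ are as in Claim III and $t\in G$, then
$$
 \Phi_t(g|K)=\int_Qg\circ\psi_t\dd\nu=\int_Kg\dd\nu.
$$
The functions $g|K$ are norm dense in $C(K)$. It follows that
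$$
 \lim_{t\to\GG}\Phi_t(f)=\int_Kf\dd\nu\quad\mbox{for every }f\in C(K).
$$
For every rational $q$, the map $R_q:C(K)\to2^D$ given by $R_q(f):=\{t:\Phi_t(f)>q\}$ is measurable from $\Ba(C_p(K))$ to the Borel $\sigma$-algebra. Since $\GG$ is Borel, for every real $a$ we get
$$
 \Big\{f:\int_Kf\dd\nu>a\Big\}=\bigcup_{q\in\mathbb Q,\ q>a}R_q^{-1}(\GG)\in\Ba(C_p(K)).
$$

\smallskip
{\sc V. Claim.} \emph{Let $G\in\GG$ and $L:=K\cap(W(G)\times2^\con)$. Suppose that $A^0_n,A^1_n\in\clop(K)$ satisfy $A^0_n\cap A^1_m\cap L=\emptyset$ for all $n,m$. Then there is $B\in\clop(K)$ which contains every $A^1_n\cap L$ and is disjoint from every $A^0_n\cap L$.}

Extend each $A^i_n$ to a clopen set $\tilde A^i_n\sub Q$. The sets $\tilde A^i_n\sm\bigcup_{m\le n}\tilde A^{1-i}_m$ have the same traces on $L$ as the $A^i_n$. Together with $G$ they form a task, say $\tau_\xi$. By (b) we have $A^i_n\cap L\sub U^i_\xi$, so we can take $B:=\{(x,y)\in K:y_\xi=1\}$.

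\smallskip
{\sc VI. Claim.} \emph{$C(K)$ is a Grothendieck space.}

Otherwise the unit ball of $M(K)$ contains a $w^*$-null sequence $\{\mu_n\}_{n\in\omega}$ which is not relatively weakly compact. By the Dieudonn\'e--Grothendieck theorem \cite[Chapter VII]{die}, a bounded subset of $M(K)$ is relatively weakly compact if and only if its members tend to $0$ uniformly along every sequence of pairwise disjoint open sets. Passing to a subsequence and using regularity, we obtain $\eps>0$ and pairwise disjoint clopen sets $A_n\sub K$ with $|\mu_n(A_n)|>4\eps$. Apply Lemma~\ref{lem:filter}(ii) to the marginals of the measures $|\mu_n|$ on $X$. After passing to another subsequence, we have a set $L$ as in Claim V such that
$$
 |\mu_n|(K\sm L)<\eps\quad\mbox{for every }n.
$$

We construct integers $n_0<n_1<\dots$, infinite sets $\omega=N_0\supseteq N_1\supseteq\dots$ and clopen sets $C_j\sub K$ such that $n_j\in N_j$ and
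\begin{itemize}
\item[(1)] $|\mu_{n_j}(\bigcup_{i<j}A_{n_i})|<\eps$;
\item[(2)] $|\mu_{n_j}|(C_j)<\eps$, and $A_n\cap L\sub C_j$ for every $n\in N_{j+1}$.
\end{itemize}
Given $N_j$, any large enough $n_j\in N_j$ satisfies (1), because $\mu_n\to0$. Split $N_j$ into more than $1/\eps$ infinite pieces, finitely many in all. For each piece $P$, Claim V gives a clopen set $B_P$ which contains $A_n\cap L$ for $n\in P$ and misses $A_n\cap L$ for $n\in N_j\sm P$. Subtracting from each $B_P$ all the others, we may assume that these sets are pairwise disjoint. Then $|\mu_{n_j}|(B_P)<\eps$ for some $P$, and we put $N_{j+1}:=P$ and $C_j:=B_P$.

Let $O_j:=\bigcup_{i\le j}A_{n_i}$. By (2), $A_{n_i}\cap L\sub O_j\cup C_j$ for all $i$ and $j$. So Claim V applies to the sets $A^1_j:=A_{n_j}$ and $A^0_j:=K\sm(O_j\cup C_j)$. It gives $B\in\clop(K)$ such that
$$
 O_j\cap L\sub B\cap L\sub O_j\cup C_j\quad\mbox{for every }j.
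$$
Hence $B\bigtriangleup O_j\sub C_j\cup(K\sm L)$, and therefore
$$
 |\mu_{n_j}(B)|\ge|\mu_{n_j}(O_j)|-2\eps\ge|\mu_{n_j}(A_{n_j})|-3\eps>\eps
$$
for every $j$. This contradicts $\mu_n\to0$ and finishes the proof.
\end{proof}

Together with the observation made at the beginning of this section, the theorem yields:

\begin{cor}\label{cor:gro}
There is a compact space $K$ satisfying \eqref{eq:baire} and carrying a Radon probability which is singular with respect to every member of $Seq(\lin\Delta_K)$. In particular, \eqref{eq:baire} does not imply \eqref{eq:full}.
\end{cor}

\section{Some open problems}

We first record what the above results say about the problems in \cite[Section 4]{APR}.

Problem 4.1 there asks whether each $\Ba(C_p(K))$-measurable probability lies in $Seq(\co\Delta_K)$, and Problem 4.2 asks whether \eqref{eq:full} and \eqref{eq:baire} are equivalent. Both answers are negative, by Corollary~\ref{cor:gro}. Problem 4.5 is the question about Grothendieck spaces mentioned in the introduction, and Theorem~\ref{th:gro} answers it in the negative.

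Problem 4.3 asks whether the conclusion of Proposition~\ref{prop:ac} holds, so its answer is positive. Problem 4.4 asks whether the space constructed there under CH has order $2$, and it does. In Claim VIII of the proof of \cite[Theorem 2.7]{APR}, an arbitrary probability is split into three non-negative summands. Two of them are shown to lie in $S^2(K)$. The third is absolutely continuous with respect to a member of $Seq^2(\co\Delta_K)$, so it also lies in $S^2(K)$ by Proposition~\ref{prop:ac}.

Our methods leave the following questions open. The first is prompted by the fact that, for $\alpha\ge2$, the spaces of Theorem~\ref{th:main} contain copies of $2^\con$.

\begin{problem}
Is there, in ZFC, a compact space $K$ satisfying \eqref{eq:full}, of order greater than $1$, such that $L^1(\mu)$ is separable for every $\mu\in P(K)$?
\end{problem}

\begin{problem}
Is there an infinite compact space $K$ such that $C(K)$ is a Grothendieck space and every norm open subset of $C(K)$ belongs to $\Ba(C_p(K))$?
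\end{problem}

\end{document}
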